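\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\les}{\lesssim}
\newcommand{\tf}{\tilde f}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension-free Laplace asymptotics beyond the concentration threshold}
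\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the integral
\[
I(\la)=\Big(\frac{\la}{2\pi}\Big)^{d/2}\int_{\R^d}g(x)e^{-\la f(x)}\dd x
\]
with no relation imposed between $d$ and $\la$. Katsevich and Katsevich expanded $\log I(\la)$ with remainder $\CO(d^{L+1}/\la^L)$, provided this quantity is small. Their result stops short of the concentration threshold $d\asymp\la$.

We measure the derivatives of $f$ and $\log g$ in an arbitrary norm on $\R^d$, and let $\nu$ be the associated projective tensor norm of the identity. Under global derivative bounds and a quadratic lower bound on $f$, we prove
\[
\log I(\la)=\sum_{k=1}^{L-1}b_k(f,g)\la^{-k}+\CO\big(\tau(\nu/\la)^L\big),\qquad \la\ge C\nu .
\]
Here the $b_k$ are the usual coefficients, and $\tau$ is a trace bound for which $\tau=d$ is always admissible. The constants depend on neither the dimension nor the norm. No convexity or locality is assumed, and $f$ may have exponentially many local minima. Both the remainder and the threshold $\la\asymp\nu$ are sharp. The Euclidean norm has $\nu=d$ and recovers the earlier theorem on a larger range. The maximum norm has $\nu=1$ and gives expansions that are uniform in the thermodynamic and continuum limits.
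\end{abstract}

\section{Introduction}

Partition functions in physics and marginal likelihoods in statistics are integrals of the form
\begin{equation}\label{lap}
I(\la):=\Big(\frac{\la}{2\pi}\Big)^{d/2}\int_{\R^d}g(x)e^{-\la f(x)}\dd x .
\end{equation}
Normalize so that $f$ is minimized at the origin, with $f(0)=0$, $\nabla^2f(0)=I_d$ and $g(0)=1$. For fixed $d$, Laplace's method gives an asymptotic series $\log I(\la)\sim\sum_{k\ge1}b_k(f,g)\la^{-k}$, whose coefficients are explicit in the derivatives of $f$ and $g$ at zero. The question is how large $d$ can be before this series loses its meaning.

The expansion of $I(\la)$ itself was justified for $d^2\ll\la$ in \cite{K}. Katsevich and Katsevich \cite[Theorem 3.2]{KK} then showed that if the Euclidean operator norms of the derivatives are bounded near zero, and a tail condition holds, then
\begin{equation}\label{KK}
\log I(\la)=\sum_{k=1}^{L-1}b_k(f,g)\la^{-k}+\CO(d^{L+1}/\la^L)\qquad\text{when }d^{L+1}/\la^L\text{ is small},
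\end{equation}
with additional logarithms if $d\les\log\la$. As $L$ grows, this range approaches the concentration threshold $d\asymp\la$. For $d\gg\la$, the density proportional to $e^{-\la f}$ leaves every fixed Euclidean neighborhood of the minimizer.

Many integrals to which the series is routinely applied lie far beyond that threshold. In a lattice model, $d\to\infty$ at fixed $\la$. The same happens in a path integral as the mesh is refined. In a matrix model, $d\asymp\la^2$.

\emph{We prove one estimate that covers such regimes and contains \eqref{KK} as its Euclidean case.} The derivatives may be measured in any norm, and the remainder is
\begin{equation}\label{intro}
\CO\big(\tau(\nu/\la)^L\big)\qquad\text{for all }\la\ge C\nu .
\end{equation}
The number $\nu$ depends only on the norm, and $\tau$ bounds the nuclear norms of the derivatives. Thus the $L+1$ factors of $d$ in \eqref{KK} have two different origins, and each can be replaced by a much smaller quantity. The following cases are worked out in Section~\ref{sec:ex}.

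\begin{center}
\begin{tabular}{l|l|c|c|c}
setting & norm & $\nu$ & $\tau$ & remainder\\ \hline
no structure, as in \cite{KK} & Euclidean & $d$ & $d$ & $d^{L+1}/\la^L$\\
Gaussian part with covariance $\Sigma$ & Hilbert & $\tr\Sigma$ & $\tr\Sigma$ & $(\tr\Sigma)^{L+1}/\la^L$\\
$d$ interacting spins & maximum & $1$ & $d$ & $d/\la^L$\\
paths of length $\Lambda$, any mesh & maximum & $4$ & $\Lambda$ & $\Lambda/\la^L$\\
$m$ matrices of size $n$ & spectral & $Cn$ & $mn^2$ & $mn^2(n/\la)^L$
\end{tabular}
\end{center}

\paragraph{Significance.}
The estimate shows that concentration near the minimizer is not needed for the expansion, even concentration in the chosen norm. In a lattice model at fixed temperature, a positive fraction of the coordinates lies far from zero, where $f$ may be nonconvex. When $\nu$ is bounded and $d$ is any fixed power of $\la$, finitely many terms give $I(\la)$ with vanishing relative error. For arbitrary $d$, they give the free energy per variable to order $\la^{-L}$.

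Passing the threshold has two costs, and neither can be avoided. Some structure is needed, since \eqref{KK} is sharp under Euclidean bounds alone (Proposition~\ref{prop:sharp}). Some regularity away from the minimizer is needed too (Remark~\ref{rk:global}).

\subsection{Applications in physics and statistics}
One motivation in \cite{KK} is to bound the error of the loop expansion in statistical physics. Estimate \eqref{intro} does this at fixed low temperature, uniformly in the volume. The interaction may be long-range, many-body and nonconvex, and it need not be weak.

In statistics, the Hilbert case gives an expansion to all orders in terms of an effective dimension, in the spirit of Spokoiny's bounds for the Gaussian approximation \cite{Sp}. The maximum norm corresponds to the row-sum conditions that Ogden \cite{O} introduced for mixed models. Ogden obtains the rate $d/\la^L$ in the balanced case by bounding each term of the formal series of \cite{SM}. That argument does not estimate the difference between the integral and the series. We do so under Assumption~\ref{ass}.

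\subsection{Related work}
The closest antecedent, besides \cite{KK}, is the work of Sj\"ostrand and Helffer \cite{S1,H,S2}. They obtained expansions uniform in the dimension by estimating derivative tensors in $\ell^\infty$ and $\ell^1$, for potentials that are convex or otherwise have a single critical point. Our tensor calculus and our treatment of the convex case adapt this idea to a general norm. Nonconvex lattice systems with short-range or weak pair interactions have been studied by contour methods \cite{DZ} and by Witten Laplacians \cite{BM}. Isaev, McKay and Zhang \cite{IMZ} bound the tail of the cumulant series for bounded functions of independent variables, and apply this to truncated Gaussian integrals. For Wiener space see \cite{BA}, and for convex matrix models see \cite{GM}.

The main new step is the removal of convexity in an arbitrary norm, where there are no sites, contours or independent coordinates to work with. It uses a reverse logarithmic Sobolev inequality. The use of such inequalities to estimate partition functions is due to Eldan \cite{E}; see also Eldan and Ledoux \cite{EL}. Their error term is a Gaussian width. Ours is proved differently and is small to the order required in \eqref{intro}.

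\subsection*{Organization}
Section~\ref{sec:not} defines the norms and Section~\ref{sec:res} states the results. Section~\ref{sec:out} reduces the main theorem to three lemmas, proved in Sections~\ref{sec:convex}--\ref{sec:g}. Section~\ref{sec:ex} recovers \eqref{KK}, proves sharpness and treats the examples. The rules for tensors are proved in the appendix.

\section{Notation and conventions}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm and its operator norm, $|\cdot|_{\rm HS}$ for the Hilbert--Schmidt norm, and $Y'$ for the Jacobian of a map $Y$. A function $u$ has a \emph{zero of order $j$} if $\limsup_{x\to0}|u(x)|/|x|^j<\infty$. No uniformity is implied by this phrase. Constants denoted $c,C$ or hidden in $\les$ and $\CO$ depend only on $L$ and on $c_f,c_g,\kappa$ from Assumption~\ref{ass}, unless stated otherwise.

Fix an integer $L\ge1$, a norm $\|\cdot\|$ on $\R^d$, and a number $\tau>0$. Let $\nu$ be any number such that
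\begin{equation}\label{nu}
\Big|\sum_{i=1}^dQ(e_i,e_i)\Big|\le\nu\sup_{\|a\|,\|b\|\le1}|Q(a,b)|\qquad\text{for all bilinear forms }Q,
\end{equation}
and put $\e=\nu/\la$. The least such $\nu$ is the projective norm of $\sum_ie_i\otimes e_i$. If $\xi,\zeta$ are random vectors with $\E[\xi\zeta^\top]=I_d$, one may take $\nu=\E[\|\xi\|\|\zeta\|]$. This gives $\nu=d$ for the Euclidean norm. Random signs give $\nu=1$ for the maximum norm.

For a matrix $A$, let $\|A\|$ be the operator norm induced by $\|\cdot\|$, and set
\[
[A]=\max(\|A\|,\|A^\top\|),\qquad N(A)=\sup_{\|B\|\le1}|\tr(AB)| .
\]
Thus $N$ is the nuclear norm, and $N(B_1AB_2)\le\|B_1\|N(A)\|B_2\|$. An operator norm dominates the spectral radius, so $N(A)\le d\|A\|$ and $|A|^2\le\|A^\top A\|\le[A]^2$.

\begin{definition}\label{def:size}
A tensor of order $k$ is a $k$-linear form on $\R^d$. For $k\ge2$, a \emph{slice} of $T$ is a matrix obtained by inserting vectors with $\|u\|\le1$ into any $k-2$ slots, and reading the other two, in either order, as row and column. The \emph{size} of $T$ is
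\[
\tn T=\begin{cases}
(\nu/\tau)|T|,&k=0,\\
\max\big(\|T\|,\sqrt{\nu/\tau}\,|T|\big),&k=1,\\
\sup_{\text{slices }A}\max\big(\|A\|,N(A)/\tau\big),&k\ge2 .
\end{cases}
\]
For a $C^m$ tensor field, $\tn T_m=\max_{0\le j\le m}\sup_{x\in\R^d}\tn{\nabla^jT(x)}$.
\end{definition}

When $\tau=d$, the term $N(A)/\tau$ is redundant. For the Euclidean norm and $\tau=\nu=d$, the size of a tensor of order $k\ge1$ is its usual operator norm. Every matrix satisfies $|A|\le[A]\le\tn A$.

We write $T_1\cdot T_2$ for the contraction of one slot of $T_1$ with one slot of $T_2$, and $\tr T$ for the contraction of two slots of $T$.

\begin{lemma}\label{lma:rules}
For a matrix $B$ and tensors $T,T_1,T_2$,
\[
\tn{B\cdot T}\le[B]\,\tn T,\qquad \tn{T_1\cdot T_2}\le\tn{T_1}\,\tn{T_2},\qquad \tn{\tr T}\le\nu\tn T .
\]
\end{lemma}

A matrix field $B$ is a \emph{multiplier} if $\sup_x[B(x)]+\tn{\nabla B}_{2L-1}\les1$. A map $Y:\R^d\to\R^d$ is \emph{regular} if $Y'$ is a multiplier.

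\begin{lemma}\label{lma:fields}
Let $m\le2L$, let $B$ be a multiplier, and let $Y$ be regular.
\begin{enumerate}[label=(\arabic*)]
\item We have $\tn{B\cdot T}_m\les\tn T_m$, $\ \tn{T_1\cdot T_2}_m\les\tn{T_1}_m\tn{T_2}_m$, $\ \tn{\tr T}_m\le\nu\tn T_m$, and $\tn{T\circ Y}_m\les\tn T_m$.
\item Products of multipliers are multipliers. So is $B\circ Y$, and so is $B^{-1}$ if $\sup_x[B(x)^{-1}]\les1$. Compositions of regular maps are regular.
\item If $\sup_x[Y'(x)-I_d]\le\frac12$, then $Y$ has a regular inverse. For $0\le t\les1$, the time-$t$ flow of any regular vector field is regular.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app} and will be used freely. Note also that averaging along rays, $T\mapsto\int_0^1T(t\,\cdot)\dd t$, does not increase $\tn T_m$.

\section{Statement of result}\label{sec:res}

\begin{assumption}\label{ass}
The functions $f$ and $\log g$ belong to $C^{2L+2}(\R^d)$, with $f(0)=0$, $\nabla f(0)=0$, $\nabla^2f(0)=I_d$ and $g(0)=1$. For some $c_f,c_g>0$ and $\kappa\in(0,1]$,
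\begin{enumerate}[label=(\arabic*)]
\item $\tn{\nabla^2f-I_d}_{2L}\le c_f$;
\item $\tn{\nabla\log g(0)}+\tn{\nabla^2\log g}_{2L}\le c_g\nu$;
\item $f(x)\ge\kappa|x|^2/2$ for all $x\in\R^d$.
\end{enumerate}
\end{assumption}

With $\tau=d$, part (1) says only that $\nabla f$, as a map from $(\R^d,\|\cdot\|)$ to itself, has bounded derivatives of orders $1,\dots,2L+1$.

Let $b_k(f,g)$ be the coefficients of the classical fixed-dimensional expansion of $\log I(\la)$. They are the same as in \cite{KK}, and their form is recalled in Section~\ref{sec:g}.

\begin{theorem}\label{thm}
Under Assumption~\ref{ass} there are $c,C>0$, depending only on $L,c_f,c_g,\kappa$, such that whenever $\nu/\la\le c$,
\begin{equation}\label{main}
\Big|\log I(\la)-\sum_{k=1}^{L-1}b_k(f,g)\la^{-k}\Big|\le C\tau\Big(\frac\nu\la\Big)^L .
\end{equation}
Also $|b_k(f,g)|\le C\tau\nu^k$ for $1\le k<L$. If $g\equiv1$ and $\tau=d$, then \eqref{main} holds for every $\la>0$.
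\end{theorem}

The statement is nonasymptotic, so it applies to $f,g$ that depend on $\la$. They are held fixed whenever we vary $\la$ in a proof. In the Euclidean norm, the global derivative bounds can be replaced by local ones.

\begin{corollary}\label{cor}
Let $f,g$ be measurable. Suppose that for $|x|\le r_0$,
\[
\Big|f(x)-\tfrac12|x|^2-\sum_{k=3}^{2L+1}T_k[x^{\otimes k}]\Big|\le c_f|x|^{2L+2},\qquad
\Big|\log g(x)-\sum_{k=1}^{2L-1}G_k[x^{\otimes k}]\Big|\le c_gd\,|x|^{2L},
\]
where the symmetric tensors $T_k$ and $G_k$ have Euclidean operator norms at most $c_f$ and $c_gd$, respectively. Suppose also that
\begin{equation}\label{tail}
|g(x)|e^{-\la f(x)}\le e^{c_gd}(1+|x|)^{-\kappa\sqrt{d\la}}\qquad\text{for }|x|\ge2\sqrt{d/\la}.
\end{equation}
If $1\le d\le c\la$, then $I(\la)>0$ and \eqref{main} holds with right side $Cd^{L+1}/\la^L$. Here $c,C$ may also depend on $r_0$.
\end{corollary}

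In the range $d^{L+1}\le\la^L$, Assumption 3.1 of \cite{KK} implies these hypotheses. The corollary therefore contains \eqref{KK}, with constants allowed to depend on the fixed parameters $r_0,\kappa$. It also removes the logarithms and lets the derivatives of $\log g$ be of order $d$.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $m,n\ge1$ be integers and let $\la\ge n$. Equip $\R^d=(\R^n)^m$ with the norm $\max_j|x_j|$, for which one can take $\nu=n$ and $\tau=mn$. There is an $f$ satisfying Assumption~\ref{ass} with $g\equiv1$, $\kappa=\frac12$ and $c_f=C(L)$, such that $f(x)=|x|^2/2$ near zero and
\[
\log I(\la)\ge\tfrac1{200}\,\tau(\nu/\la)^L .
\]
\end{proposition}

The Gaussian has the same germ at zero and $\log I(\la)=0$. Hence no approximation built from derivatives at the minimizer improves the order of \eqref{main} over this class. At $\la\asymp\nu$, none has error $o(\tau)$.

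\begin{remark}\label{rk:global}
Bounds on the unit ball, together with part (3), do not suffice in Theorem~\ref{thm}. Take $f=|x|^2/2$ on $[-1,1]^d$ and $f=|x|^2/4$ elsewhere. All $b_k$ vanish, but $I(\la)\ge2^{d/2}\,\mathbb P(|\mathcal N(0,1)|>\sqrt{\la/2})$. So $\log I(\la)\ge cd$ when $d\ge C\la$ and $\la\ge1$.
\end{remark}

\section{Proof outline}\label{sec:out}

\subsection{Key steps}
\textbf{Step 1: a convex model.} We construct a uniformly convex $\tf$ with the same Taylor polynomial as $f$. Cutoff functions with dimension-free bounds are not available in a general norm, so we use dilations of $f$ itself.

\smallskip\noindent
\textbf{Step 2: expansion of the model.} We integrate by parts repeatedly. Each step takes one trace and gains a factor $\nu/\la$.

\smallskip\noindent
\textbf{Step 3: energy against entropy.} Rescale to $\la=1$, and let $\pi\propto e^{-f}$, $\mu\propto e^{-\tf}$ and $F=f-\tf$. The difference of the two log-integrals is $\E_\pi F+\KL(\pi|\mu)$. Put $S=\E_\pi|\nabla F|^2$. Up to small errors, we show that the first term is at least $-(1-\kappa)S/2$ and the second is at least $S/2$. Thus the nonconvex region cannot make the integral substantially larger. Jensen's inequality gives the opposite bound.

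\smallskip\noindent
\textbf{Step 4: the amplitude.} We absorb $\log g$ into the exponent and expand about the displaced minimizer.

\subsection{Roadmap}
Define $t_0$ by $e^{-2t_0}=\kappa/4$. Fix $\eta=\eta(\kappa)\in(0,\frac12]$ so small that $\beta:=e^{\eta t_0}-1\le\frac13$ and
\begin{equation}\label{eta}
(1-\kappa/4)(1-3\beta)-\frac{1+\eta-\kappa}{(1-\eta)^2}\ge\frac\kappa2 .
\end{equation}
This is possible because the left side tends to $3\kappa/4$ as $\eta\to0$.

The model is built with the Vandermonde device from Hestenes' extension theorem \cite{He}. Let $V=f-|x|^2/2$ and $s\ge1$. Solve $\sum_{j=1}^{2L-1}\alpha_jj^k=s^{-k}$ for $k=3,\dots,2L+1$. The solution satisfies $|\alpha_j|\le C(L)s^{-3}$. Set
\[
\tf(x)=\tfrac12|x|^2+\sum_{j=1}^{2L-1}\alpha_jV(jsx),\qquad F=f-\tf .
\]
The derivatives of $f$ and $\tf$ at zero agree through order $2L+1$. For $2\le k\le2L+2$, the $k$th derivative of the sum has size at most $C(L)c_fs^{k-3}$. Fixing $s$ large in terms of $L,c_f,\eta$, we obtain
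\begin{equation}\label{model}
\tn{\nabla^2\tf-I_d}_0\le\eta,\qquad\tn{\nabla^2\tf-I_d}_{2L}\les1,\qquad F\text{ has a zero of order }2L+2 .
\end{equation}
Let $\tilde I(\la)$ be the integral \eqref{lap} with exponent $\tf$ and amplitude $1$. Below, $p$ always denotes a polynomial whose coefficients do not depend on $\la$.

\begin{lemma}\label{lma:convex}
There is $p$ of degree less than $L$ with $|\log\tilde I(\la)-p(1/\la)|\les\tau\e^L$ for all $\la>0$.
\end{lemma}

\begin{lemma}\label{lma:compare}
If $g\equiv1$ and $\e\le c$, then $|\log I(\la)-\log\tilde I(\la)|\les\tau\e^L$.
\end{lemma}

\begin{lemma}\label{lma:g}
We have $|b_k(f,g)|\les\tau\nu^k$ for $k<L$. If \eqref{main} is known for $g\equiv1$ and every $f$ satisfying Assumption~\ref{ass}, then for general $g$ there is $p$ of degree less than $L$ with $|\log I(\la)-p(1/\la)|\les\tau\e^L$ whenever $\e\le c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
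For $g\equiv1$, the first two lemmas give $|\log I(\la)-p(1/\la)|\les\tau(\nu/\la)^L$ for all $\la\ge\nu/c$. Let $\la\to\infty$ with everything else fixed. Uniqueness of asymptotic expansions gives $p(1/\la)=\sum_{k<L}b_k\la^{-k}$. Lemma~\ref{lma:g} and the same identification prove \eqref{main} for general $g$.

Finally, let $g\equiv1$, $\tau=d$ and $\e>c$. Since $\kappa|x|^2\le2f(x)\le(1+c_f)|x|^2$, we have $|\log I(\la)|\les d\les d\e^L$. Likewise $|b_k|\la^{-k}\les d\e^k\les d\e^L$.
\end{proof}

\section{Proof of Lemma~\ref{lma:convex}}\label{sec:convex}

Let $\E_\la$ denote expectation under the density proportional to $e^{-\la\tf}$. By \eqref{model} and the Neumann series,
\[
M(x)=\Big(\int_0^1\nabla^2\tf(tx)\dd t\Big)^{-1}
\]
is a symmetric multiplier, with $M(0)=I_d$ and $x=M(x)\nabla\tf(x)$. Integration by parts gives
\begin{equation}\label{ibp}
\E_\la[x\cdot w]=\la^{-1}\E_\la[\dv(Mw)]
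\end{equation}
for every $C^1$ vector field $w$ such that $w$ and $w'$ grow at most polynomially.

\begin{lemma}\label{lma:exp}
The following hold for all $\la>0$.
\begin{enumerate}[label=(\arabic*)]
\item Let $0\le n\le L$ and $u(x)=u_0(x)+x\cdot w(x)$, where $\tn{u_0}_{2n}+\tn w_{2n-1}\le K\nu$. If $n=0$, the field $w$ is absent. Then
\[
|\E_\la u-p(1/\la)|\les K\tau\e^n
\]
for some $p$ of degree less than $n$, with $p=0$ if $n=0$ and $p(0)=u(0)$ otherwise. If $u$ has a zero of order $2n$, then $p=0$.
\item Let $A$ be a matrix field with $\tn A_{2L}\les1$. Then
\[
|\la\E_\la[x\cdot Ax]-p(1/\la)|\les\tau\e^L
\]
for some $p$ of degree less than $L$ with $p(0)=\tr A(0)$. If $x\cdot Ax$ has a zero of order $2L+2$, then $p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n=0$, Definition~\ref{def:size} gives $|u|\le K\tau$. For $n\ge1$, write $u=u(0)+x\cdot w_1$, where $w_1(x)=w(x)+\int_0^1\nabla u_0(tx)\dd t$. Then $\tn{w_1}_{2n-1}\le K\nu$. By \eqref{ibp} and Lemma~\ref{lma:fields},
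\[
\E_\la u=u(0)+\la^{-1}\E_\la u_1,\qquad u_1=\tr\nabla(Mw_1),\qquad\tn{u_1}_{2n-2}\les K\nu^2 .
\]
The estimate follows by induction, since $\la^{-1}(K\nu)\tau\e^{n-1}=K\tau\e^n$.

Suppose $u$ has a zero of order $2n$. Since $|x|^2/4\le\tf\le3|x|^2/4$, the quantity $\la^n\E_\la u$ stays bounded as $\la\to\infty$ with all else fixed. Hence so does $\la^np(1/\la)$, which forces $p=0$.

(2) By \eqref{ibp}, $\la\E_\la[x\cdot Ax]=\E_\la[\tr(MA)+x\cdot w]$, where $w_j=\sum_i\partial_i(MA)_{ij}$. Here $w$ is a trace of $\nabla(MA)$, so part (1) applies with $n=L$ and $K\les1$. The last assertion follows as before.
\end{proof}

Since $\la\E_\la[x\cdot\nabla\tf]=d$, Taylor's formula gives
\[
\la\,\partial_\la\log\tilde I(\la)=\la\E_\la\big[\tfrac12x\cdot\nabla\tf-\tf\big]=\la\E_\la[x\cdot Ax],\qquad
A(x)=\int_0^1(t-\tfrac12)\big(\nabla^2\tf(tx)-I_d\big)\dd t .
\]
We have $\tn A_{2L}\les1$ and $A(0)=0$. By Lemma~\ref{lma:exp}(2), this expression equals $p(1/\la)+\CO(\tau\nu^L\la^{-L})$ with $p(0)=0$. Divide by $\la$ and integrate from $\la$ to infinity. Since $\tilde I(\la)\to1$ as $\la\to\infty$, Lemma~\ref{lma:convex} follows.

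\section{Proof of Lemma~\ref{lma:compare}}\label{sec:compare}

Replace $f$, $\tf$ and $\|\cdot\|$ by $\la f(\cdot/\sqrt\la)$, $\la\tf(\cdot/\sqrt\la)$ and $\|\cdot\|/\sqrt\la$. Operator norms, nuclear norms and the slices of derivatives of order at least two are unchanged. So Assumption~\ref{ass} and \eqref{model} are preserved, with the same $\tau$, while $\nu$ becomes $\e$. The two integrals become the corresponding integrals at parameter $1$. \emph{In this section we therefore take $\la=1$ and $\nu=\e$}, and apply Lemma~\ref{lma:exp} to the rescaled data.

Let $\pi\propto e^{-f}$ and $\mu\propto e^{-\tf}$. We have $F=x\cdot Ax$ with $A(x)=\int_0^1(1-t)\nabla^2F(tx)\dd t$. Jensen's inequality and Lemma~\ref{lma:exp}(2) give
\begin{equation}\label{lower}
\log(I/\tilde I)=\log\E_\mu e^{-F}\ge-\E_\mu F\ge-C\tau\e^L .
\end{equation}
For the other direction we use the identity
\begin{equation}\label{gibbs}
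\log(\tilde I/I)=\E_\pi F+\KL(\pi|\mu).
\end{equation}
Let $\delta\in[\e,1]$ be a parameter, on which no constant below depends. Put
\[
W=\nabla F,\qquad S=\E_\pi|W|^2<\infty,\qquad\CE=\delta S+\delta^{-1}\tau\e^L .
\]
Since $\nabla^2\tf\succeq\frac12I_d$, the Talagrand and logarithmic Sobolev inequalities \cite{OV,BGL} give
\begin{equation}\label{T2}
\mathcal W_2^2(\pi,\mu)\le4\KL(\pi|\mu)\le4S,
\end{equation}
where $\mathcal W_2$ is the Euclidean Wasserstein distance.

\subsection{Flat vector fields}
Call a vector field $\Gamma$ \emph{flat} if $\tn{\Gamma'}_{2L}\les1$ and $\Gamma$ has a zero of order $2L+1$. The field $W$ is flat. So is $W\circ Y$ for every regular $Y$ with $Y(0)=0$.

\begin{lemma}\label{lma:flat}
Let $\Gamma$ be flat, let $B$ be a multiplier, and let $\rho$ be a probability measure with $\mathcal W_2^2(\rho,\mu)\le4S$. Then
\[
\E_\rho|\Gamma'|_{\rm HS}^2+\E_\rho|\Delta\Gamma|^2+\big|\E_\rho\dv(B\Gamma)\big|\les\CE .
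\]
\end{lemma}

\begin{proof}
Couple $X\sim\rho$ and $Z\sim\mu$ so that $D=X-Z$ satisfies $\E|D|^2\le4S$. We begin with two observations.

\emph{(a) If a vector field $y$ has a zero of order $2L-1$ and $\tn y_{2L-1}\les\e$, then}
\[
\E|y(Z)\cdot D|+\E|y(X)|^2\les\CE .
\]
Indeed, apply Lemma~\ref{lma:exp}(1) to $u_0=y\cdot y$, with $n=L-1$ and $K\les\e$. It gives $\E|y(Z)|^2\les\tau\e^L$. Now use $|y(Z)\cdot D|\le\delta|D|^2+\delta^{-1}|y(Z)|^2$ and $|y(X)-y(Z)|\les\e|D|$.

\emph{(b) If a matrix field $A$ has a zero of order $2L$ and $\tn A_{2L}\les1$, then $|\E\tr A(X)|\les\CE$.}
The function $u=\tr A$ satisfies $\tn u_{2L}\les\e$. Hence $|\E u(Z)|\les\tau\e^L$ by Lemma~\ref{lma:exp}(1). Also $|\nabla^2u|\les\e$, so
\[
|u(X)-u(Z)|\le|\nabla u(Z)\cdot D|+C\e|D|^2 .
\]
Observation (a) applies to $y=\nabla u$, and (b) follows.

The first term in the lemma is bounded by (b) with $A=\Gamma'^\top\Gamma'$. The second is bounded by (a) with $y=\Delta\Gamma=\tr\nabla^2\Gamma$. For the third, write
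\[
\dv(B\Gamma)=\tr(B\Gamma')+a\cdot\Gamma,\qquad a_j=\sum_i\partial_iB_{ij},\qquad\tn a_{2L-1}\les\e .
\]
Observation (b) handles $\tr(B\Gamma')$. For all $z,z'$, the matrix $a(z)\cdot\nabla^2\Gamma(z')$ has size $\les\e$. Taylor expansion of $\Gamma$ therefore gives
\begin{equation}\label{aG}
(a\cdot\Gamma)(X)=(a\cdot\Gamma)(Z)+(\Gamma'^\top a)(Z)\cdot D+\big(a(X)-a(Z)\big)\cdot\Gamma(X)+\CO(\e|D|^2).
\end{equation}
Let $G(x)=\int_0^1\Gamma'(tx)\dd t$, so that $\Gamma=Gx$. Then $a\cdot\Gamma=x\cdot G^\top a$, and the first term on the right of \eqref{aG} has expectation $\CO(\tau\e^L)$ by Lemma~\ref{lma:exp}(1). The second term is covered by (a). The third is $\CO(\e|D|^2+\e|\Gamma(Z)|^2)$, because $|a'|\les\e$ and $|\Gamma'|\les1$. Finally, $\E|\Gamma(Z)|^2\les\tau\e^L$ by Lemma~\ref{lma:exp}(2) with $A=G^\top G$.
\end{proof}

\subsection{The energy}

\begin{lemma}\label{lma:energy}
We have $\displaystyle\E_\pi F\ge-\frac{1+\eta-\kappa}{2(1-\eta)^2}\,S-C\CE$.
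\end{lemma}

\begin{proof}
The map $\Xi=(\nabla\tf)^{-1}$ is regular and has symmetric Jacobian. It satisfies $|\Xi(y)|\le|y|/(1-\eta)$. For $t\in[0,1]$, define
\[
Y_t=\Xi\circ(t\nabla f-W),\qquad B_t=\Xi'\circ(t\nabla f-W).
\]
Then $B_t$ is a multiplier, and $Y_t$ is regular with $Y_t(0)=0$. So $W\circ Y_t$ is flat. Since $\nabla f-W=\nabla\tf$, we have $Y_1(x)=x$. Moreover $\partial_t(F\circ Y_t)=\nabla f\cdot B_t(W\circ Y_t)$. Integration by parts under $\pi$ gives
\[
\E_\pi F-\E_\pi[F\circ Y_0]=\int_0^1\E_\pi\dv\big(B_t(W\circ Y_t)\big)\dd t=\CO(\CE),
\]
by Lemma~\ref{lma:flat} and \eqref{T2}. Assumption~\ref{ass}(3) and \eqref{model} imply $F(y)\ge-\frac12(1+\eta-\kappa)|y|^2$ for all $y$. It remains to use $|Y_0|\le|W|/(1-\eta)$.
\end{proof}

\subsection{The entropy}

The next lemma is the reverse logarithmic Sobolev inequality. The idea is to run a diffusion from $\pi$ towards $\mu$, and to show that the initial value of $W$ can still be recovered from the current position.

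\begin{lemma}\label{lma:entropy}
We have $\KL(\pi|\mu)\ge\frac12(1-\kappa/4)(1-3\beta)S-C\CE$.
\end{lemma}

\begin{proof}
Consider the diffusion $\dd X_t=-\nabla\tf(X_t)\dd t+\sqrt2\,\dd\mathsf B_t$, which is reversible for $\mu$. Let $P_t$ be its semigroup and $X_t^x$ the solution started at $x$. Write $X_t$ for the solution with $X_0\sim\pi$. Its law is $\pi_t=(P_th)\mu$, where $h=\dd\pi/\dd\mu\propto e^{-F}$. Put $\sigma_t=\nabla\log P_th$. The entropy dissipation identity \cite{OV,BGL} states that
\begin{equation}\label{deB}
\KL(\pi|\mu)=\KL(\pi_{t_0}|\mu)+\int_0^{t_0}\E_{\pi_t}|\sigma_t|^2\dd t .
\end{equation}
Convexity of $\tf$ gives $|X_t^x-X_t^y|\le|x-y|$. With \eqref{T2}, this yields $\mathcal W_2^2(\pi_t,\mu)\le4S$ for all $t$.

\emph{Recovering $W(X_0)$.} Let $\phi_t$ be the flow of $+\nabla\tf$, and set $\Gamma_t=W\circ\phi_t$ for $0\le t\le t_0$. These fields are flat and satisfy $\partial_t\Gamma_t=\Gamma_t'\nabla\tf$. The first-order drift terms therefore cancel in It\^o's formula:
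\[
\Gamma_t(X_t)-W(X_0)=\int_0^t\Delta\Gamma_r(X_r)\dd r+\sqrt2\int_0^t\Gamma_r'(X_r)\dd\mathsf B_r .
\]
Write $\xi=W(X_0)$ and $\zeta=\Gamma_t(X_t)$. It\^o's isometry and Lemma~\ref{lma:flat}, applied with $\rho=\pi_r$, give
\begin{equation}\label{recover}
\E|\xi-\zeta|^2\les\CE .
\end{equation}

\emph{Bounding the dissipation from below.} The matrix $K_t=e^t\partial_xX_t^x$ solves $\dot K_t=-(\nabla^2\tf(X_t^x)-I_d)K_t$ with $K_0=I_d$. Hence $|K_t-I_d|\le e^{\eta t}-1\le\beta$. Since $\nabla h=-hW$,
\[
\nabla P_th(x)=-e^{-t}\,\E\big[h(X_t^x)K_t^\top W(X_t^x)\big].
\]
Differentiation under the expectation is justified by $|X_t^x-X_t^y|\le|x-y|$ and the $\mu$-integrability of $z\mapsto\sup_{|z'-z|\le1}(h+|\nabla h|)(z')$. The latter holds because $\nabla F$ grows at most linearly and $f\ge\kappa|x|^2/2$. It follows that
\begin{align*}
-\E_{\pi_t}[\sigma_t\cdot\Gamma_t]
&=e^{-t}\int\E\big[h(X_t^x)\,W(X_t^x)\cdot K_t\Gamma_t(x)\big]\mu(\dd x)\\
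&\ge e^{-t}\int\E\Big[h(X_t^x)\Big(W(X_t^x)\cdot\Gamma_t(x)-\beta|W(X_t^x)||\Gamma_t(x)|\Big)\Big]\mu(\dd x)\\
&=e^{-t}\,\E\big[\xi\cdot\zeta-\beta|\xi||\zeta|\big].
\end{align*}
The last line uses reversibility. Expanding $\E_{\pi_t}|\sigma_t+e^{-t}\Gamma_t|^2\ge0$, we obtain
\[
e^{2t}\,\E_{\pi_t}|\sigma_t|^2\ge\E\big[2\xi\cdot\zeta-|\zeta|^2-2\beta|\xi||\zeta|\big]\ge(1-3\beta)S-(1+\beta)\E|\xi-\zeta|^2 .
\]
Here we used $2\xi\cdot\zeta-|\zeta|^2=|\xi|^2-|\xi-\zeta|^2$ and $2|\xi||\zeta|\le3|\xi|^2+|\xi-\zeta|^2$. Insert this bound and \eqref{recover} into \eqref{deB}, and recall that $e^{-2t_0}=\kappa/4$.
\end{proof}

Combining \eqref{gibbs}, Lemmas~\ref{lma:energy} and~\ref{lma:entropy}, and \eqref{eta} gives
\[
\log(\tilde I/I)\ge(\kappa/4-C\delta)S-C\delta^{-1}\tau\e^L .
\]
Choose $\delta=\min(1,\kappa/(4C))$. For $\e\le\delta$ we get $\log(I/\tilde I)\les\tau\e^L$. Together with \eqref{lower}, this proves Lemma~\ref{lma:compare}.

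\section{Diagrams and proof of Lemma~\ref{lma:g}}\label{sec:g}

\subsection{The coefficients}
A \emph{diagram} is a finite connected multigraph with at least one edge, in which self-edges are allowed. Each vertex $v$ carries a tensor $T_v$ of order equal to its degree, and each edge $e$ carries a symmetric matrix $B_e$. Its value is the full contraction. Its number of loops is $\ell=\#\text{edges}-\#\text{vertices}+1$.

Absorb each edge matrix into an adjacent vertex, contract along a spanning tree, and then take the remaining $\ell$ traces. Lemma~\ref{lma:rules} and the definition of the size of a scalar give
\begin{equation}\label{diagram}
|\text{value}|\le\tau\nu^{\ell-1}\prod_e[B_e]\prod_v\tn{T_v}.
\end{equation}

We use the classical description of the coefficients \cite{SM,M}, which is Wick's formula applied to the cumulants in \cite[Lemma 4.3]{KK}. It states that $b_k(f,g)$ is a finite linear combination of diagram values, with universal weights. The edges carry $I_d$. The vertices carry $\nabla^jf(0)$ with $3\le j\le2k+2$, or $\nabla^j\log g(0)$ with $1\le j\le2k$. A diagram with $q$ vertices of the second kind has $k+1-q$ loops. Hence \eqref{diagram} gives $|b_k(f,g)|\les\tau\nu^k$.

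\subsection{Moving the minimizer}
Let $\psi=\nu^{-1}\log g$ and $\Phi_s=f-s\psi$, so that $ge^{-\la f}=e^{-\la\Phi_\e}$. Take $0\le s\le s_0$, where $s_0$ is a small constant.

On the ball $\tn x\le2c_gs_0$ we have $\tn{\nabla^2\Phi_s(x)-I_d}\le c_f\tn x+c_gs\le\frac12$. Also $\tn{\nabla\Phi_s(0)}\le c_gs$. So $x\mapsto x-\nabla\Phi_s(x)$ is a contraction of this ball into itself. Its fixed point $x_s$ and the Hessian $H_s=\nabla^2\Phi_s(x_s)$ satisfy
\[
\tn{x_s}+\tn{H_s-I_d}\les s,\qquad[H_s^{-1}],\,[H_s^{-1/2}]\le2,\qquad\dot x_s=H_s^{-1}\nabla\psi(x_s).
\]
Here we used the binomial series and the implicit function theorem.

For every $z\in\R^d$, we have $|\nabla^2\Phi_s(x_s+z)-\nabla^2f(z)|\les s$. Taylor's formula then gives
\[
\Phi_s(x_s+z)-\Phi_s(x_s)\ge f(z)-Cs|z|^2 .
\]
Thus for small $s_0$, the function $f_s(y)=\Phi_s(x_s+H_s^{-1/2}y)-\Phi_s(x_s)$ satisfies Assumption~\ref{ass}, with $\kappa/2$ in place of $\kappa$ and a constant $C$ in place of $c_f$. Change variables, and apply \eqref{main} to $f_\e$ with amplitude $1$. The result is
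\begin{equation}\label{shift}
\log I(\la)=\sum_{k=-1}^{L-1}\la^{-k}\gamma_k(\e)+\CO(\tau\e^L),
\end{equation}
where $\gamma_{-1}(s)=-\Phi_s(x_s)$, $\gamma_0(s)=-\frac12\log\det H_s$, and $\gamma_k(s)=b_k(f_s,1)$ for $k\ge1$.

We claim that
\begin{equation}\label{gamma}
|\gamma_k^{(L-k)}(s)|\les\tau\nu^k,\qquad-1\le k\le L-1 .
\end{equation}
Consider diagrams whose edges carry $H_s^{-1}$ and whose vertices carry $\nabla^j\Phi_s(x_s)$ with $j\ge3$, or $\nabla^j\psi(x_s)$ with $j\ge1$. These vertices have size $\les1$ for $j\le2L+2$. We have
\begin{gather*}
\partial_s\big(\nabla^j\Phi_s(x_s)\big)=-\nabla^j\psi(x_s)+\nabla^{j+1}\Phi_s(x_s)\cdot\dot x_s,\qquad
\partial_s\big(\nabla^j\psi(x_s)\big)=\nabla^{j+1}\psi(x_s)\cdot\dot x_s,\\
\partial_sH_s^{-1}=-H_s^{-1}\dot H_sH_s^{-1}.
\end{gather*}
So differentiation only relabels vertices, subdivides edges and attaches leaves. It preserves connectedness and the number of loops.

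For $k\ge1$, the function $\gamma_k$ is a combination of such diagrams with $k+1$ loops. The function $\gamma_0'=-\frac12\tr(H_s^{-1}\dot H_s)$ is a combination of diagrams with one loop. Finally $\gamma_{-1}'=\psi(x_s)$, so $\gamma_{-1}''=\nabla\psi(x_s)\cdot H_s^{-1}\nabla\psi(x_s)$ has no loops. In each case $\gamma_k^{(L-k)}$ is a combination of diagrams with $k+1$ loops and degrees at most $2L+1$. Now \eqref{diagram} proves \eqref{gamma}.

In \eqref{shift}, replace each $\gamma_k$ by its Taylor polynomial at zero of degree $L-k-1$. The error is $\les\la^{-k}\tau\nu^k\e^{L-k}=\tau\e^L$. Since $\gamma_{-1}(0)=0$, what remains is a polynomial in $1/\la$ of degree less than $L$. This proves Lemma~\ref{lma:g}.

\section{Comparison to the literature and examples}\label{sec:ex}

\subsection{The Euclidean case}
The tail condition in \cite{KK} bounds $|g|e^{-\la f}$ by
\[
\exp\Big(c_g-\kappa\la\min\big\{|x|^2/2,\ \sqrt\e\,|x|,\ d^{-1/(2L)}\log(1+|x|)\big\}\Big),\qquad\e=d/\la .
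\]
If $d^{L+1}\le\la^L$, then $d^{-1/(2L)}\ge\sqrt\e$. For $|x|\ge2\sqrt\e$ the minimum is then at least $\sqrt\e\log(1+|x|)$, which gives \eqref{tail}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\chi$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $r\le r_0$, set
\begin{align*}
f_\pm(x)&=\tfrac12|x|^2+\chi(|x|^2/r^2)\Big(\sum_kT_k[x^{\otimes k}]\mp c_f|x|^{2L+2}\Big),\\
\log g_\pm(x)&=\chi(|x|^2/r^2)\Big(\sum_kG_k[x^{\otimes k}]\pm c_gd\,|x|^{2L}\Big).
\end{align*}
Fix $r$ small enough that $f_\pm\ge|x|^2/4$. Both pairs satisfy Assumption~\ref{ass} in the Euclidean norm, with $\nu=\tau=d$ and dimension-free constants. For $k<L$ they have the same coefficients $b_k$ as $(f,g)$. So their integrals $I_\pm$ obey the desired expansion. In particular $I_\pm\ge e^{-Cd}$.

On $|x|\le r$ we have $g_-e^{-\la f_-}\le ge^{-\la f}\le g_+e^{-\la f_+}$. All three integrands satisfy \eqref{tail}, after adjusting $c_g$ and $\kappa$. Let $a=\kappa d/\sqrt\e$, and take $\e$ small enough that $a\ge2d+2$ and $2\sqrt\e\le r$. The integral of $(1+|x|)^{-d-1}$ equals the volume of the unit ball, which is at most $(2\pi e/d)^{d/2}$. So the region $|x|>r$ contributes at most
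\[
e^{Cd}(e/\e)^{d/2}(1+r)^{-a/2}
\]
in absolute value to each of the three normalized integrals. For small $\e$ this is at most $\theta\min(I_-,I_+)$, where $\theta=e^{-cd/\sqrt\e}\le\min(\frac14,C\e^L)$. Thus $(1-2\theta)I_-\le I\le(1+\theta)I_+$, and we take logarithms.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
A random vector with independent blocks, each uniform on the sphere of radius $\sqrt n$, shows that $\nu=n$ is admissible. Let $\e=n/\la\le1$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac18]$ and to $1$ on $[\frac14,\infty)$. Put
\[
f(x)=\sum_{j=1}^m\Big(\tfrac12|x_j|^2-\tfrac1{32}\e^{L+1}\chi(|x_j|^2/\e)\Big).
\]
Since $\chi(t)\le8t$, we have $f\ge|x|^2/4$. For $2\le k\le2L+2$, the $k$th derivative of the perturbation is block diagonal and has size at most $C(L)\e^{L+1-k/2}\le C(L)$. For $Z\sim\mathcal N(0,I_n)$, the Paley--Zygmund inequality gives $\mathbb P(|Z|^2\ge n/4)\ge\frac3{16}$. By Jensen's inequality,
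\[
\log I(\la)\ge\tfrac1{32}\,m\la\e^{L+1}\,\E\chi(|Z|^2/n)\ge\tfrac3{512}\,mn\,\e^L .
\]
This proves the proposition.

\subsection{Example: effective dimension}\label{sec:eff}
From now on $g\equiv1$. We first restate the hypotheses for a general Hessian. Consider an exponent $\mathcal H(\varphi)=\frac12\varphi\cdot\Sigma^{-1}\varphi+V(\varphi)$, where $V$ has a zero of order $3$, and choose a norm on the variable $\varphi$. Substitute $\varphi=\Sigma^{1/2}x$ and transfer the norm to $x$. Then
\[
I(\la)=\E e^{-\la V(\varphi)},\qquad\varphi\sim\mathcal N(0,\Sigma/\la).
\]
In the variable $\varphi$, one may take $\nu=\E[\|\xi\|\|\zeta\|]$ whenever $\E[\xi\zeta^\top]=\Sigma$. Assumption~\ref{ass} becomes
\begin{equation}\label{general}
\|\Sigma G\|\le c_f,\qquad N(\Sigma G)\le c_f\tau,\qquad\mathcal H(\varphi)\ge\tfrac\kappa2\,\varphi\cdot\Sigma^{-1}\varphi,
\end{equation}
for all $\varphi$ and all slices $G$ of $\nabla^kV(\varphi)$, $2\le k\le2L+2$.

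Suppose $0\prec\Sigma\preceq I_d$, these derivatives of $V$ have bounded Euclidean operator norms, and the last inequality in \eqref{general} holds. Use the Euclidean norm on $\varphi$. Then $N(\Sigma G)\le|G|\tr\Sigma$, and $\nu=\tau=\tr\Sigma$ is admissible. The remainder is $\CO((\tr\Sigma)^{L+1}/\la^L)$ for $\la\ge C\tr\Sigma$, whatever the value of $d$.

\subsection{Example: nonconvex spin systems}
Let $U$ be smooth, with $U(0)=U'(0)=0$, $U''(0)=1$ and $U(t)\ge\kappa t^2/2$. Assume for now that its derivatives of orders $2,\dots,2L+2$ are bounded. For symmetric couplings $J_{ij}\ge0$ with $\max_i\sum_jJ_{ij}\le J$, let
\[
\mathcal H(\varphi)=\sum_iU(\varphi_i)+\sum_{i<j}J_{ij}\big(1-\cos(\varphi_i-\varphi_j)\big).
\]
Even for $J=0$, a second well of $U$ creates $2^d$ local minima.

Here $\Sigma^{-1}$ is the identity plus a graph Laplacian. In the maximum norm, the maximum principle gives $\|\Sigma\|\le1$. Taking $\zeta$ to be a vector of random signs and $\xi=\Sigma\zeta$ shows that $\nu=1$ is admissible. The slices $G$ have bounded absolute row sums, and $\Sigma^{-1}\preceq(1+2J)I_d$. So \eqref{general} holds with $\tau=d$ and with $\kappa/(1+2J)$ in place of $\kappa$. We conclude that
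\begin{equation}\label{lattice}
\frac1d\Big|\log I(\la)-\sum_{k=1}^{L-1}b_k\la^{-k}\Big|\le\frac{C(L,U,J)}{\la^L}\qquad\text{for all }d\ge1,\ \la\ge1 .
\end{equation}

The same bound holds if $U$ merely has polynomial growth, as in the $\varphi^4$ model. Take a compactly supported cutoff $\chi$, with values in $[0,1]$ and equal to $1$ near zero. Let $U_0=\chi U+(1-\chi)\kappa t^2/2$. Then \eqref{lattice} holds for $U_0$, with the same coefficients. Also $0\le U-U_0\le C|t|^q$ for some $q\ge2L+2$. The upper bound on $\log I$ follows by monotonicity.

For the lower bound, apply Jensen's inequality as in \eqref{lower}, with the convex model built from $U_0$. The additional error is at most $C\la\sum_i\E_\la|\varphi_i|^q$. Taking $w$ constant in \eqref{ibp} shows that $\la\E_\la x$ is the mean of a trace of $\nabla M$. Hence $|\E_\la\varphi_i|\les1/\la$. Each $\varphi_i$ is a $1$-Lipschitz function of $x$, so Gaussian concentration for uniformly log-concave measures \cite{BGL} gives $\E_\la|\varphi_i|^q\le C_q\la^{-q/2}$. The additional error is therefore at most $C(L,U,J)\,d\la^{-L}$.

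\subsection{Example: path integrals}
Take $U$ as above, with bounded derivatives. Discretize a circle of length $\Lambda\ge1$ with mesh $a=\Lambda/d$, and let
\[
\mathcal H(\varphi)=a\sum_{i\in\mathbb Z/d\mathbb Z}\Big(\frac{(\varphi_{i+1}-\varphi_i)^2}{2a^2}+U(\varphi_i)\Big).
\]
Then $\Sigma=a^{-1}R$, where $R=(I_d-\Delta_a)^{-1}$ and $\Delta_a$ is the discrete Laplacian. In the maximum norm, $\|R\|\le1$. The Fourier expansion of $R$ is
\[
R=\frac1d\sum_{-d/2<k\le d/2}\omega_k\,(c_kc_k^\top+s_ks_k^\top),\qquad
\omega_k=\frac1{1+4a^{-2}\sin^2(\pi k/d)}\le\frac1{1+16k^2/\Lambda^2},
\]
where the cosine and sine vectors $c_k,s_k$ have entries in $[-1,1]$. Since $\sum_k\omega_k\le2\Lambda$, we can take $\nu=4$, and $N(R)\le4\Lambda$. Each slice $G$ is $a$ times a bounded diagonal matrix. So \eqref{general} holds with $\tau=\Lambda$. The remainder is $\CO(\Lambda\la^{-L})$ for $\la\ge C$, uniformly in the length and the mesh.

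\subsection{Example: matrix models}
Let $x=(x_1,\dots,x_m)$ consist of Hermitian $n\times n$ matrices, with $|x|^2=\sum_i\tr x_i^2$. Let $\|x\|$ be the largest of their spectral norms. Multiplying one standard Gaussian Hermitian matrix by $m$ independent signs gives an isotropic random vector, so $\nu=Cn$ is admissible. With $J_{ij}$ as above, consider
\[
f(x)=\tfrac12|x|^2+\sum_{i<j}J_{ij}\,\big|\sin x_i\sin x_j-\sin x_j\sin x_i\big|_{\rm HS}^2 .
\]
By Duhamel's formula, each derivative of $x_i\mapsto\sin x_i$ is bounded in the spectral norm, independently of $n$. The first derivative is self-adjoint for the trace inner product. Hence the derivatives of $\nabla f$ are bounded in $\|\cdot\|$, and Assumption~\ref{ass} holds with $\tau=d=mn^2$ and $\kappa=1$. In the usual scaling $\la=n/t$, the remainder is at most $C(L,J)\,mn^2t^L$ for all $m,n\ge1$ and $t>0$.

\begin{thebibliography}{99}
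\bibitem{BM} V. Bach and J. S. M\o ller. Correlation at low temperature I: exponential decay. \emph{J. Funct. Anal.} 203, 2003.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014. Chapters 5 and 9.
\bibitem{BA} G. Ben Arous. M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener. \emph{Stochastics} 25, 1988.
\bibitem{DZ} R. L. Dobrushin and M. Zahradn\'ik. Phase diagrams for continuous-spin models: an extension of the Pirogov--Sinai theory. In \emph{Mathematical Problems of Statistical Mechanics and Dynamics}. Reidel, 1986.
\bibitem{E} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28, 2018.
\bibitem{EL} R. Eldan and M. Ledoux. A dimension-free reverse logarithmic Sobolev inequality for low-complexity functions in Gaussian space. arXiv:1903.07093.
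\bibitem{GM} A. Guionnet and E. Maurel-Segala. Combinatorial aspects of matrix models. \emph{ALEA} 1, 2006.
\bibitem{H} B. Helffer. Around a stationary phase theorem in large dimension. \emph{J. Funct. Anal.} 119, 1994.
\bibitem{He} M. R. Hestenes. Extension of the range of a differentiable function. \emph{Duke Math. J.} 8, 1941.
\bibitem{IMZ} M. Isaev, B. D. McKay and R.-R. Zhang. Cumulant expansion for counting Eulerian orientations. arXiv:2309.15473.
\bibitem{KK} Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
\bibitem{K} Anya Katsevich. The Laplace asymptotic expansion in high dimensions. arXiv:2406.12706.
\bibitem{M} P. McCullagh. \emph{Tensor Methods in Statistics}, 2nd ed. Dover, 2018.
\bibitem{O} H. Ogden. On the error in Laplace approximations of high-dimensional integrals. arXiv:1808.06341.
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.
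\bibitem{SM} Z. Shun and P. McCullagh. Laplace approximation of high dimensional integrals. \emph{J. Roy. Statist. Soc. B} 57, 1995.
\bibitem{S1} J. Sj\"ostrand. Potential wells in high dimensions I, II. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 58, 1993.
\bibitem{S2} J. Sj\"ostrand. Complete asymptotics for correlations of Laplace integrals in the semi-classical limit. \emph{M\'em. Soc. Math. Fr.} 83, 2000.
\bibitem{Sp} V. Spokoiny. Dimension free nonasymptotic bounds on the accuracy of high-dimensional Laplace approximation. \emph{SIAM/ASA J. Uncertain. Quantif.} 11, 2023.
\end{thebibliography}

\appendix
\section{Tensor operations in a general norm}\label{app}

\begin{proof}[Proof of Lemma~\ref{lma:rules}]
For a vector $T$, the first inequality follows from $|B|\le[B]$. Let $T$ have order at least two, and consider a slice of $B\cdot T$. If the slot coming from $B$ is filled with $u$, the effect is to insert $Bu$ or $B^\top u$ into $T$. If that slot is free, the slice is a slice of $T$ multiplied on one side by $B$ or $B^\top$. In either case $\|\cdot\|$ and $N$ grow by a factor of at most $[B]$.

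For two vectors, the second inequality is Cauchy--Schwarz. If one factor is a matrix, it follows from the first inequality. Otherwise $T_1\cdot T_2$ has order at least two, and we consider one of its slices. If each factor has one free slot, the slice is a product of two slices, and the bound follows. If both free slots belong to $T_1$, then $T_2$ contributes a vector $v$ with $\|v\|\le\tn{T_2}$, which is inserted into $T_1$. The remaining case is symmetric.

For a matrix $T$, the third inequality is $|\tr T|\le N(T)\le\tau\tn T$. By duality, \eqref{nu} extends to bilinear maps with values in any normed space. Applying it to slices proves the claim for tensors of order at least four. If $T$ has order three and $v=\tr T$, it gives $\|v\|\le\nu\tn T$. In addition,
\[
|v|^2=\tr\big(T[\cdot,\cdot,v]\big)\le\tau\tn T\,\|v\|\le\tau\nu\tn T^2 .
\]
So $\sqrt{\nu/\tau}\,|v|\le\nu\tn T$ as well.
\end{proof}

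\begin{proof}[Proof of Lemma~\ref{lma:fields}]
Traces commute with differentiation, which gives the bound on $\tr T$. By the Leibniz and chain rules, each derivative of a contraction or a composition is a sum of a bounded number of terms. In each term, derivatives of the factors are contracted along a tree, so no trace occurs. Undifferentiated multipliers, including $Y'$, are handled by the first inequality of Lemma~\ref{lma:rules}. All other factors are handled by the second. The same applies to $B^{-1}$, by repeated use of $\partial B^{-1}=-B^{-1}(\partial B)B^{-1}$. Since $[\cdot]$ is submultiplicative, this proves (1) and (2).

For (3), the map $Y-\mathrm{id}$ is a Euclidean contraction, so $Y$ is a diffeomorphism. Its inverse $\Xi$ satisfies $\Xi'=(Y')^{-1}\circ\Xi$ and $[\Xi']\le2$. Differentiating this identity $j\ge1$ times expresses $\nabla^j\Xi'$ through tree contractions of derivatives of $(Y')^{-1}$ with the fields $\nabla^i\Xi'$, $i<j$. Induction on $j\le2L$ shows that $\Xi$ is regular.

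The flow $\phi_t$ of a regular field $Y$ satisfies $\partial_t\phi_t'=(Y'\circ\phi_t)\phi_t'$, so $[\phi_t']\le e^{Ct}$. For $1\le j\le2L$,
\[
\partial_t\nabla^j\phi_t'=(Y'\circ\phi_t)\cdot\nabla^j\phi_t'+R_j,\qquad\nabla^j\phi_0'=0 .
\]
Here $R_j$ is a sum of tree contractions of one field $(\nabla^iY')\circ\phi_t$, $1\le i\le j$, with fields $\nabla^l\phi_t'$, $l<j$. By induction, $\tn{R_j}_0\les1$. Gr\"onwall's inequality then gives $\tn{\nabla^j\phi_t'}_0\les1$.
\end{proof}

\end{document}
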